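\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Alg}{Alg}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\scD}{\mathscr D}
\newcommand{\scE}{\mathscr E}
\newcommand{\scF}{\mathscr F}
\newcommand{\scG}{\mathscr G}
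\newcommand{\scH}{\mathscr H}
\newcommand{\scK}{\mathscr K}
\newcommand{\scM}{\mathscr M}
\newcommand{\scP}{\mathscr P}
\newcommand{\scU}{\mathscr U}
\newcommand{\scW}{\mathscr W}
\newcommand{\num}[1]{\lvert#1\rvert}
\newcommand{\id}{\mathrm{id}}

\title[Categorical models for iterated loop spaces]{Categorical models for equivariant iterated loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M75, 18N40, 55P48, 55P91}

\begin{document}

\begin{abstract}
We lift Thomason's model structure to the algebras over any reduced $\Sigma$-free categorical operad, equivariantly for a finite group, and prove that the result is Quillen equivalent to the algebras over its nerve. This applies to permutative and to $n$-fold monoidal categories. We also construct operads of finite partially ordered sets that model the little discs operad of an arbitrary representation $V$. It follows that every $V$-fold loop space comes from a category.
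\end{abstract}

\maketitle

\section{Introduction}
Categories with products are a basic source of iterated loop spaces. After group completion, a monoidal category gives a loop space and a permutative category gives an infinite loop space \cite{May74,Segal}. The intermediate cases are covered by the $n$-fold monoidal categories of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}. These are the algebras over an operad $\scM_n$ of finite partially ordered sets whose realization is an $E_n$-operad. Schlichtkrull \cite{Schlichtkrull} repaired a gap in the proof of the last statement. He showed that it holds for every suboperad of the extended complete graph operad $\scK_n^e$ that contains the preoperad $\scM_n^{\downarrow}$.

Behind these constructions is the aim of replacing the homotopy theory of loop spaces by one of structured categories. For spaces without further structure this was achieved by Thomason \cite{Thomason80}, who made $\Cat$ a model category Quillen equivalent to simplicial sets. Our first result does the same for algebras over operads. Throughout the paper $G$ is a finite group. An operad is \emph{reduced} if its term in degree zero is a point, and \emph{$\Sigma$-free} if the symmetric groups act freely. We write $N$ for the nerve and $\Ex$ for Kan's extension functor.

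\begin{theorem}\label{thm:model}
Let $\scP$ be a reduced $\Sigma$-free operad in $G$-categories. The category $\Alg(\scP)$ of $\scP$-algebras and strict morphisms has a combinatorial model structure in which $f$ is a weak equivalence or a fibration if and only if $\Ex^2N(f^H)$ is so for every subgroup $H\subseteq G$. The functor
\[
\Ex^2N\colon \Alg(\scP)\to\Alg(N\scP)
\]
is a right Quillen equivalence.
\end{theorem}

In equivariant homotopy theory the loop coordinates form a representation $V$, and the relevant operad is the little discs operad $\scD_V$, see \cite{GM}. We call a topological $G$-operad an \emph{$E_V$-operad} if it is related to $\scD_V$ by a chain of equivalences in the sense of Section~\ref{subsec:conventions}. The operads $\scM_n$ and $\scK^e_n$ depend on an ordering of the coordinate axes, so they can only accommodate sums of one-dimensional representations. In Section~\ref{sec:operads} we label the edges of a complete graph by sets of linear inequalities instead. A finite invariant system $\Phi$ of linear forms on $V$, which we call a frame, then determines a $G$-operad $\scK_\Phi$ of finite partially ordered sets and a preoperad $\scF_\Phi\subseteq\scK_\Phi$. Every representation has a frame, and the coordinate frame of $\mathbb R^n$ gives back $\scM_n^\downarrow\subseteq\scK_n^e$.

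\begin{theorem}\label{thm:EV}
Let $\Phi$ be a frame for an orthogonal $G$-representation $V$. If $\scP$ is a full $G$-suboperad of $\scK_\Phi$ that contains $\scF_\Phi$, then $\num{\scP}$ is an $E_V$-operad.
\end{theorem}

By an \emph{$E_V$-space} we mean an algebra over $\Sing\scD_V$ in simplicial $G$-sets. The two theorems combine as follows.

\begin{corollary}\label{cor:loop}
For $\scP$ as in Theorem~\ref{thm:EV}, there is a chain of Quillen equivalences between $\scP$-algebras and $E_V$-spaces which respects underlying $G$-homotopy types. In particular, for every based $G$-space $Y$, the $V$-fold loop space $\Omega^VY$ corresponds, with its $E_V$-structure, to a $\scP$-algebra in $G$-categories.
\end{corollary}

For trivial $G$ this gives a chain of Quillen equivalences between $n$-fold monoidal categories and $E_n$-spaces. There is also a stable statement. It concerns the genuine permutative $G$-categories of Guillou and May \cite{GM}, which for trivial $G$ are the ordinary permutative categories.

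\begin{theorem}\label{thm:stable}
The category of genuine permutative $G$-categories has a left proper combinatorial model structure whose weak equivalences are the morphisms inducing equivalences of $K$-theory $G$-spectra. It presents the homotopy theory of connective genuine $G$-spectra.
\end{theorem}

The closest earlier results are equivalences of homotopy theories obtained without a model structure. For permutative categories and connective spectra this is a theorem of Thomason \cite{Thomason95}, reproved and refined by Mandell \cite{Mandell}. Its equivariant form is due to Lenz \cite{Lenz}. Fiedorowicz, Stelzer and Vogt \cite{FSV13,FSV16} treated $n$-fold monoidal categories and other $\Sigma$-free categorical operads, for trivial $G$. Thomason's model structure itself has been extended to $G$-categories \cite{BMOOPY} and, in a recent preprint, to strict higher categories \cite{OpenAI}. To our knowledge, the model structures above are new already for permutative and $n$-fold monoidal categories without a group action, and no finite categorical model of $\scD_V$ was known for a general $V$.

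The difficulty in Theorem~\ref{thm:model} is that Thomason's theory rests on pushouts along Dwyer maps, and a pushout-product of Dwyer maps is in general not a Dwyer map. Thus the usual method for transferring a model structure to algebras does not apply. We show that the particular pushouts occurring in a free extension of algebras are nevertheless homotopy pushouts. The relevant overcategories no longer have terminal objects, but each of them retracts onto the face poset of a simplex.

One natural statement is left open. For $1<n<\infty$ we do not know whether the group completion equivalences of $n$-fold monoidal categories are the weak equivalences of a model structure. The proof of Theorem~\ref{thm:stable} uses left properness, and Example~\ref{ex:not-proper} shows that this fails for $\scM_n$.

\subsection{Organization of the paper}
The operads $\scK_\Phi$ are defined in Section~\ref{sec:operads}. In Section~\ref{sec:model} we reduce Theorems~\ref{thm:model} and~\ref{thm:stable} to a statement about adjoining constants to an operad, Proposition~\ref{prop:key}, which is proved in Section~\ref{sec:key}. Section~\ref{sec:discs} contains the comparison with little discs and the proofs of Theorem~\ref{thm:EV} and Corollary~\ref{cor:loop}.

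\subsection{Notation and conventions}\label{subsec:conventions}
Spaces are compactly generated weak Hausdorff. We write $\num{\cA}$ for the realization of the nerve of a small category $\cA$, and $c$ and $\Sd$ for the left adjoints of $N$ and $\Ex$.

Let $\Gamma$ be a finite group. A map of $\Gamma$-spaces or simplicial $\Gamma$-sets is a \emph{$\Gamma$-equivalence} if it induces a weak homotopy equivalence on the fixed points of every subgroup. A $\Gamma$-functor is a $\Gamma$-equivalence if its nerve is. Fixed points of simplicial $\Gamma$-sets commute with filtered colimits and with pushouts along injections. Hence $\Gamma$-equivalences are closed under filtered colimits and satisfy the gluing lemma. The nerve commutes with limits, with filtered colimits, and with quotients by group actions that are free on objects.

A $G$-operad is an operad in $G$-objects, and its algebras are $G$-objects as well. We index operads by finite sets $S$, so that $\scP(S)$ has an action of $G\times\Sigma_S$. A map of $G$-operads is an \emph{equivalence} if it is a $G\times\Sigma_S$-equivalence for each $S$.

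\section{Operads arising from linear inequalities}\label{sec:operads}
Let $V$ be a finite-dimensional orthogonal $G$-representation. A \emph{frame} $\Phi$ for $V$ consists of a decomposition $V=V_1\oplus\dots\oplus V_n$ into non-zero subrepresentations, together with finite sets $\Phi_i$ of non-zero linear forms on $V_i$. We require that $\Phi_i$ span $V_i^*$ and be stable under $G$ and under $\phi\mapsto-\phi$. The elements of $\Phi_i$ are viewed as forms on $V$ that vanish on the other summands. To obtain a frame one may take $n=1$ and let $\Phi_1$ consist of the $G$-translates of a basis of $V^*$ and their negatives.

\subsection{The complete graph operad $\scK_\Phi$}
A \emph{label of level $i$} is a non-empty subset of $\Phi_i$. For labels $\alpha$ and $\beta$ we write $\alpha\leq\beta$ if $\alpha$ has smaller level than $\beta$ or if $\alpha\supseteq\beta$. Let $\scG_\Phi(S)$ be the set of functions $\mu$ that assign a label $\mu(x,y)$ to each ordered pair of distinct elements of $S$, subject to $\mu(y,x)=-\mu(x,y)$. We give it the pointwise partial ordering. For $\mu\in\scG_\Phi(T)$ and $\nu_t\in\scG_\Phi(S_t)$, $t\in T$, define an element of $\scG_\Phi(\bigsqcup_tS_t)$ by
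\[
\gamma(\mu,(\nu_t))(x,y)=
\begin{cases}
\nu_t(x,y),&\text{if $x,y\in S_t$},\\
\mu(s,t),&\text{if $x\in S_s$, $y\in S_t$, $s\neq t$}.
\end{cases}
\]
This is Berger's substitution of labelled graphs \cite{Berger}. It makes $\scG_\Phi$ a reduced categorical $G$-operad, with $G$ acting on the labels.

Let $F(V,S)\subseteq V^S$ be the space of injections $S\to V$. Each $\mu$ determines a convex subset
\[
C(\mu)=\{p\in V^S\colon \phi(p_x)<\phi(p_y)\text{ for all $x\neq y$ and all $\phi\in\mu(x,y)$}\}
\]
of $F(V,S)$. We call $\mu$ \emph{acyclic} if $C(\mu)$ is non-empty, and we let $\scK_\Phi(S)$ be the full subcategory of acyclic elements.

\begin{lemma}\label{lem:K-operad}
The finite partially ordered sets $\scK_\Phi(S)$ form a reduced $\Sigma$-free $G$-suboperad of $\scG_\Phi$.
\end{lemma}
\begin{proof}
Acyclicity is preserved by $G\times\Sigma_S$. If $p\in C(\mu)$ and $q^t\in C(\nu_t)$, then for small $\epsilon>0$ the points $p_t+\epsilon q^t_x$ define an element of $C(\gamma(\mu,(\nu_t)))$. If a permutation fixes an acyclic $\mu$, then by averaging it fixes a point of $C(\mu)$. This point is an injection, so the permutation is trivial.
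\end{proof}

\subsection{The preoperad $\scF_\Phi$}
Let $p\in F(V,S)$. Given $x\neq y$, let $i$ be the least index for which $p_x$ and $p_y$ have different components in $V_i$, and put
\[
\mu_p(x,y)=\{\phi\in\Phi_i\colon\phi(p_x)<\phi(p_y)\}.
\]
Then $p\in C(\mu_p)$, so $\mu_p$ is acyclic. We let $\scF_\Phi(S)$ be the full subcategory of $\scK_\Phi(S)$ on the elements $\mu_p$. These subcategories are stable under $G\times\Sigma_S$ and under restriction to subsets of $S$. Thus they form a preoperad in the sense of \cite{Berger}.

\begin{example}\label{ex:flag}
Suppose that $V_i$ is one-dimensional and $\Phi_i=\{\pm\phi_i\}$ for each $i$. In an acyclic element every label is a singleton, and so amounts to an index $i$ and an orientation of the edge. The inequalities of level $i$ have a solution precisely when the edges of level $i$ contain no oriented cycle. Hence $\scK_\Phi$ is the extended complete graph operad $\scK^e_n$ of \cite{BFV}. The elements $\mu_p$ record the lexicographic ordering of a configuration, so $\scF_\Phi$ is the preoperad $\scM_n^\downarrow$ of \cite{Schlichtkrull}.

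An element $g\in G$ reverses the edges of level $i$ when it acts on $V_i$ by $-1$. This action preserves the suboperad $\scM_n$ generated by the binary operations $\Box_1,\dots,\Box_n$. An algebra over the $G$-operad $\scM_n$ is an $n$-fold monoidal category with a $G$-action in which $g$ preserves or reverses $\Box_i$ according to its sign on $V_i$, compatibly with the interchange maps. By Corollary~\ref{cor:loop} these categories model all $E_V$-spaces.
\end{example}

\begin{example}
Let $V=\mathbb R^X$ for a finite $G$-set $X$. Take $n=1$ and let $\Phi_1$ consist of the coordinate functions and their negatives. An element of $\scK_\Phi(S)$ is then an $X$-indexed family of directed graphs on $S$ without oriented cycles, such that every pair of vertices is joined in at least one of them. The group permutes the graphs.
\end{example}

In general, each $\alpha\in\scK_\Phi(\{1,2\})$ gives a strictly associative product $\Box_\alpha$ on a $\scK_\Phi$-algebra $A$. These products have a common strict unit and are permuted by $G$. A finite $H$-invariant subset $S\subseteq V$ gives an $H$-equivariant norm functor $A^S\to A$, namely the operation $\mu_p$ for the inclusion $p$.

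\section{Model structures on categories of algebras}\label{sec:model}
We first recall two constructions that apply both to categorical and to simplicial $G$-operads.

Let $\scU$ be an operad, let $K\subseteq L$ be $G$-objects, and let $\kappa\colon K\to\scU(\emptyset)$ be a $G$-map. We write $\scU[L]$ for the universal operad under $\scU$ equipped with an extension of $\kappa$ to $L$. Its operations are those of $\scU$ with elements of $L$ inserted in some of the inputs. More precisely, $\scU[L](S)$ is the universal object that receives maps
\[
q_T\colon\scU(S\sqcup T)\times L^T\to\scU[L](S)
\]
for all finite sets $T$, compatible with bijections between the sets $T$, and such that
\begin{equation}\label{eq:absorb}
q_{T\sqcup\{t\}}(u;v,a)=q_T(u\circ_t\kappa(a);v)
\end{equation}
as maps on $\scU(S\sqcup T\sqcup\{t\})\times L^T\times K$.

The \emph{enveloping operad} $\scP_A$ of a $\scP$-algebra $A$ is the universal operad under $\scP$ equipped with a map of $\scP$-algebras $A\to\scP_A(\emptyset)$. This map is an isomorphism, see \cite[Section~1]{BM}. By the universal property, $A\mapsto\scP_A$ takes the initial algebra to $\scP$ and preserves filtered colimits. Write $\mathbb P$ for the free algebra functor. If $B$ is the pushout of $A\leftarrow\mathbb PK\to\mathbb PL$, then the universal properties give
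\begin{equation}\label{eq:envelope}
\scP_B=\scP_A[L],\qquad B=\scP_A[L](\emptyset).
\end{equation}

For a pair $K\subseteq L$, let $\partial L^k\subseteq L^k$ consist of the tuples with at least one entry in $K$. Suppose now that $\scW$ is a simplicial $G$-operad, $X\subseteq Y$ is a pair of simplicial $G$-sets, and $X\to\scW(\emptyset)$ is given. In each simplicial degree, \eqref{eq:absorb} lets us represent any element of $\scW[Y](S)$ without entries from $X$, uniquely up to a bijection of $T$. Filtering by the number of remaining entries, we obtain $\scW[Y](S)=\bigcup_kF_k$ with $F_0=\scW(S)$ and with pushout squares
\begin{equation}\label{eq:filtration}
\vcenter{\xymatrix@-6pt{
\scW(S\sqcup\mathbf k)\times_{\Sigma_k}\partial Y^k\ar[r]\ar[d]&\scW(S\sqcup\mathbf k)\times_{\Sigma_k}Y^k\ar[d]\\
F_{k-1}\ar[r]&F_k,
}}
\end{equation}
where $\mathbf k=\{1,\dots,k\}$. This is the standard filtration of a free extension, as in \cite{EM}. The following consequence is also standard.

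\begin{lemma}\label{lem:invariance}
Let $\scW\to\scW'$ be an equivalence of simplicial $G$-operads. Let $(Y,X)\to(Y',X')$ be a map of pairs that is a $G$-equivalence on both terms and is compatible with given maps $X\to\scW(\emptyset)$ and $X'\to\scW'(\emptyset)$. Then $\scW[Y]\to\scW'[Y']$ is an equivalence. In particular, $\scW\to\scW[Y]$ is an equivalence if $X\to Y$ is a $G$-equivalence.
\end{lemma}
\begin{proof}
For a subgroup $\Lambda\subseteq G\times\Sigma_k$ we have $(Y^k)^\Lambda\cong\prod_jY^{H_j}$. Here $j$ runs through representatives of the $\Lambda$-orbits in $\mathbf k$, and $H_j$ is the image in $G$ of the stabilizer of $j$. The subset $(\partial Y^k)^\Lambda$ consists of the tuples whose $j$th entry lies in $X^{H_j}$ for some $j$. By the gluing lemma, the maps induced on $Y^k$ and $\partial Y^k$ are $G\times\Sigma_k$-equivalences.

After multiplying by $\scW(S\sqcup\mathbf k)\to\scW'(S\sqcup\mathbf k)$ we get $G\times\Sigma_S\times\Sigma_k$-equivalences. Their realizations are equivariant homotopy equivalences, so they induce $G\times\Sigma_S$-equivalences of $\Sigma_k$-orbits. The first statement now follows by induction from \eqref{eq:filtration}. For the second, apply it to $(X,X)\to(Y,X)$.
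\end{proof}

An inclusion $K\subseteq L$ of partially ordered $G$-sets is a \emph{Dwyer inclusion} if $K$ is a downward closed full subcategory and, for each $v\in L$, the set $\{a\in K\colon a\leq v\}$ is either empty or has a greatest element $r(v)$. This is a special case of the notion introduced in \cite{Thomason80}. The main point of the paper is that the nerve respects the adjunction of constants along such an inclusion.

\begin{proposition}\label{prop:key}
Let $\scU$ be a $\Sigma$-free categorical $G$-operad, let $K\subseteq L$ be a Dwyer inclusion, and let $\kappa\colon K\to\scU(\emptyset)$ be any $G$-functor. Then the canonical map
\[
(N\scU)[NL]\to N(\scU[L])
\]
is an equivalence of simplicial $G$-operads.
\end{proposition}

We postpone the proof to Section~\ref{sec:key} and first draw the consequences. The usual model structure on simplicial $G$-sets has generating cofibrations and generating acyclic cofibrations
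\[
I=\{G/H\times(\partial\Delta^m\to\Delta^m)\},\qquad J=\{G/H\times(\Lambda^m_j\to\Delta^m)\}.
\]
Let $X\to Y$ be one of these maps, and put $K=c\Sd^2X$ and $L=c\Sd^2Y$. Then $L$ is the set of non-empty chains of faces of $Y$, ordered by inclusion, and $K$ consists of the chains of faces of $X$. This is a Dwyer inclusion, in which $r$ discards the faces not in $X$. Moreover $NK=\Sd^2X$ and $NL=\Sd^2Y$. Hence the units $X\to\Ex^2NK$ and $Y\to\Ex^2NL$ are $G$-equivalences, and so is $K\to L$ if $X\to Y$ belongs to $J$.

\begin{lemma}\label{lem:simplicial}
The algebras over a simplicial $G$-operad $\scW$ form a model category in which weak equivalences and fibrations are detected in simplicial $G$-sets. Restriction along an equivalence $f\colon\scW\to\scW'$ is a right Quillen equivalence.
\end{lemma}
\begin{proof}
The category of algebras is locally presentable and its filtered colimits are formed in simplicial $G$-sets. By the transfer theorem \cite[Theorem~11.3.2]{Hirschhorn}, it therefore suffices to see that pushouts of free maps on $J$ are $G$-equivalences. This follows from \eqref{eq:envelope} and Lemma~\ref{lem:invariance}.

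Let $f_!$ be the left adjoint of restriction. By induction over cells, the same two facts show that $\scW_Z\to\scW'_{f_!Z}$ is an equivalence for every cell algebra $Z$. In degree zero this is the unit of the adjunction. Since restriction preserves and reflects weak equivalences, the second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model} assuming Proposition~\ref{prop:key}]
As $\scP$ is reduced, the terminal algebra is also initial and has enveloping operad $\scP$. Thus there is a map $\scP_A\to\scP$ for every algebra $A$, and it follows that $\scP_A$ is $\Sigma$-free.

We transfer the model structure from simplicial $G$-sets along $\Ex^2N$, whose left adjoint is $\mathbb Pc\Sd^2$. As in Lemma~\ref{lem:simplicial}, it suffices to show that $A\to B$ is a $G$-equivalence when $B$ is the pushout of $A\leftarrow\mathbb PK\to\mathbb PL$ and $K\subseteq L$ comes from $J$. By \eqref{eq:envelope}, the nerve of this map is the composite
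\[
NA=(N\scP_A)(\emptyset)\to(N\scP_A)[NL](\emptyset)\to N(\scP_A[L])(\emptyset)=NB.
\]
The first map is a $G$-equivalence by Lemma~\ref{lem:invariance} and the second by Proposition~\ref{prop:key}. This establishes the model structure.

Write $R=\Ex^2N$. The functor $\Ex$ preserves limits, and Kan's natural map $\id\to\Ex^2$ is an equivariant equivalence for any finite group. Hence $R$ takes $\scP$-algebras to $R\scP$-algebras, which we restrict along $N\scP\to R\scP$. The resulting functor $\Alg(\scP)\to\Alg(N\scP)$ preserves limits and filtered colimits, so it has a left adjoint $Q$. This adjoint takes the free algebra on $Y$ to $\mathbb Pc\Sd^2Y$. By construction $R$ preserves fibrations, and it preserves and reflects weak equivalences. It remains to prove that the unit $Z\to RQZ$ is a $G$-equivalence for each cell algebra $Z$.

The unit is the degree zero part of a natural map of operads under $N\scP$,
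\[
\eta_Z\colon(N\scP)_Z\to R(\scP_{QZ}).
\]
We prove by induction over cells that $\eta_Z$ is an equivalence. For the initial algebra it is the map $N\scP\to R\scP$. Both sides preserve filtered colimits, which takes care of limit stages.

Suppose then that $\eta_Z\colon\scW\to R\scU$ is an equivalence, where $\scW=(N\scP)_Z$ and $\scU=\scP_{QZ}$. Let $Z'$ be obtained by attaching a cell $X\to Y$ from $I$, and let $K\subseteq L$ be the corresponding Dwyer inclusion. Then $\eta_{Z'}$ is the bottom row of the commutative diagram
\[
\xymatrix@-4pt{
&(N\scU)[NL]\ar[r]\ar[d]&N(\scU[L])\ar[d]\\
\scW[Y]\ar[r]&(R\scU)[RL]\ar[r]&R(\scU[L]).
}
\]
The two maps into $(R\scU)[RL]$ are equivalences by Lemma~\ref{lem:invariance}. The top map is an equivalence by Proposition~\ref{prop:key}, and the right hand map is Kan's equivalence. Therefore $\eta_{Z'}$ is an equivalence.
\end{proof}

\begin{remark}
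The assumption that $\scP$ is reduced was used only to show that the enveloping operad of the terminal algebra is $\Sigma$-free. This also holds if $\scP$ merely admits a map to a reduced $\Sigma$-free operad. Hence the theorem applies as well to monoidal, braided and symmetric monoidal categories that are not strictly associative or unital.
\end{remark}

We turn to Theorem~\ref{thm:stable}. Let $\scE_G(S)$ be the category whose objects are the functions from $G$ to the set of linear orderings of $S$, with exactly one morphism between any two objects. With $G$ acting by translation and with composition defined pointwise, $\scE_G$ is a reduced $\Sigma$-free $G$-operad which is also a point in degree one. Its algebras are the genuine permutative $G$-categories, and $\num{\scE_G}$ is an $E_\infty$ $G$-operad \cite{GM}. The constant function with value $1<2$ is a $G$-fixed binary operation $\oplus$, whose unit we denote by $0$.

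\begin{proposition}\label{prop:proper}
The model structure on $\Alg(\scE_G)$ is left proper.
\end{proposition}
\begin{proof}
We first verify the familiar fact that the map $\pi\colon A\amalg B\to A\times B$ from a coproduct of algebras to the product is an equivalence of categories. Define a $G$-functor $s\colon A\times B\to A\amalg B$ by $s(a,b)=a\oplus b$. Then $\pi s=\id$. For an operation $u$ of degree $k$, the unique morphism between the two relevant operations of degree $2k$ gives a natural isomorphism
\begin{equation}\label{eq:shuffle}
u(a_1\oplus b_1,\dots,a_k\oplus b_k)\cong u(a_1,\dots,a_k)\oplus u(b_1,\dots,b_k).
\end{equation}
By uniqueness, these isomorphisms are equivariant, natural in $u$, and compatible with operad composition. They are identities if all the $a_i$ or all the $b_i$ are $0$.

Consider the category of triples $(x,y,\theta)$ with $x\in A\amalg B$, $y\in A\times B$ and $\theta\colon x\cong s(y)$. The isomorphisms \eqref{eq:shuffle} make it an algebra for which both projections are strict morphisms. So are the functors $a\mapsto(a,(a,0),\id)$ and $b\mapsto(b,(0,b),\id)$. These induce a morphism on $A\amalg B$, necessarily of the form $x\mapsto(x,\pi x,\theta_x)$. Thus we have an equivariant natural isomorphism $\id\cong s\pi$, and it is also natural in $A$ and $B$.

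Take $B$ to be the free algebra on a finite set $S$. The part of $A\amalg B$ in which each generator occurs exactly once is $(\scE_G)_A(S)$. It follows that
\[
(\scE_G)_A(S)\to A\times\scE_G(S)
\]
is a $G\times\Sigma_S$-equivalence. Hence a weak equivalence $A\to A'$ induces an equivalence of enveloping operads. By \eqref{eq:envelope}, Lemma~\ref{lem:invariance} and Proposition~\ref{prop:key}, it remains a weak equivalence when the same cell is attached to $A$ and $A'$. Passing to filtered colimits and retracts gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
A left proper combinatorial model category has a left proper combinatorial left Bousfield localization at any set of maps \cite[Theorem~4.7]{Barwick}. For each $H\subseteq G$, consider the endomorphism of the free algebra on $G/H\times\{x,y\}$ given by $x\mapsto x$ and $y\mapsto x\oplus y$. We localize at these maps. A fibrant algebra $A$ is local precisely when the shear map of $NA^H\times NA^H$ is a weak equivalence for all $H$, that is, when $NA$ is grouplike.

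By Theorem~\ref{thm:model}, the localization therefore presents the grouplike $E_\infty$ $G$-spaces. Its weak equivalences are the maps inverted by the reflection onto grouplike objects. The equivariant recognition theorem identifies the homotopy theory of grouplike $E_\infty$ $G$-spaces with that of connective genuine $G$-spectra. Under this identification the reflection of $\num A$ is the $K$-theory $G$-spectrum of $A$. See \cite{GM,Lenz}, and \cite{May74,Segal} for trivial $G$.
\end{proof}

\begin{example}\label{ex:not-proper}
Let $G$ be trivial and $n\geq2$. We show that $\Alg(\scM_n)$ is not left proper. Let $A$ be the group $\mathbb Z$ viewed as a category with one object, with all products given by addition, and let $A'\to A$ be a cofibrant replacement. Left properness would imply that this map remains a weak equivalence after a free object is adjoined. Then $(\scM_n)_{A'}(\mathbf 1)\to(\scM_n)_A(\mathbf 1)$ would be a weak equivalence.

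Since $\scM_n(\mathbf 1)$ is a point, the target has one object and its morphisms are generated by the images of those of $A$. It is thus a group, and its nerve is aspherical. By the proof of Theorem~\ref{thm:model}, the nerve of the source is the derived enveloping monoid of the $E_n$-space $\Omega^nK(\mathbb Z,n+1)$. This is the factorization homology over $S^{n-1}\times\mathbb R$, see \cite{Francis}. By nonabelian Poincar\'e duality \cite[Theorem~5.5.6.6]{Lurie} it is the space of compactly supported maps $S^{n-1}\times\mathbb R\to K(\mathbb Z,n+1)$, which has $\pi_n=\mathbb Z$.
\end{example}

\section{The proof of Proposition~\ref{prop:key}}\label{sec:key}
We begin with a criterion for a square of categories to be a homotopy pushout. A full subcategory $\cC\subseteq\cD$ is a \emph{sieve} if every morphism with target in $\cC$ has its source in $\cC$. Its \emph{complement} is the full subcategory on the remaining objects.

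\begin{lemma}\label{lem:sieve}
Let $\Gamma$ be a finite group, and let $\cC\subseteq\cD$ and $\cC'\subseteq\cD'$ be invariant sieves in $\Gamma$-categories, with complements $\cE$ and $\cE'$. Let $q\colon\cD\to\cD'$ be a $\Gamma$-functor that takes $\cC$ into $\cC'$ and restricts to an isomorphism $\cE\to\cE'$. Suppose that
\[
(\cC\downarrow e)\to(\cC'\downarrow qe)
\]
is a $\Gamma_e$-equivalence for each object $e$ of $\cE$, where $\Gamma_e$ is the stabilizer. Then $N\cC'\cup_{N\cC}N\cD\to N\cD'$ is a $\Gamma$-equivalence.
\end{lemma}
\begin{proof}
All the constructions commute with fixed points, so we may assume that $\Gamma$ is trivial. For a full subcategory $\cA\subseteq\cD$, put
\[
h(\cA)=\textstyle\hocolim_{d\in\cA}N(\cC\downarrow d).
\]
We claim that the square
\begin{equation}\label{eq:collage}
\vcenter{\xymatrix@-6pt{
h(\cE)\ar[r]\ar[d]&N\cE\ar[d]\\
h(\cD)\ar[r]&N\cD
}}
\end{equation}
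is a homotopy pushout. In degree $m$, the simplicial replacement defining $h(\cD)$ is the coproduct of the $N(\cC\downarrow d_0)$ over all chains $d_0\to\dots\to d_m$. If $d_0$ lies in $\cE$, then so does the whole chain. Otherwise $(\cC\downarrow d_0)$ has a terminal object. So the square is a homotopy pushout in each degree, and the claim follows on taking diagonals.

The same holds for $\cD'$, and by hypothesis $q$ induces weak equivalences on the top rows of these two squares. Hence $N\cD'$ is the homotopy pushout of $h(\cD')\leftarrow h(\cD)\to N\cD$.

Now $h(\cC)\to h(\cD)$ is a weak equivalence. Indeed, forgetting $d$ maps both terms to $N\cC$, and these maps are weak equivalences because each undercategory of an object of $\cC$ has an initial object. The projection of $h(\cC)$ to the nerve of its index category is also a weak equivalence. We obtain a chain $h(\cD)\leftarrow h(\cC)\to N\cC$ of weak equivalences over $N\cD$, natural with respect to $q$. We may therefore replace $h(\cD)$ and $h(\cD')$ by $N\cC$ and $N\cC'$.
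\end{proof}

Let $\scU$, $K\subseteq L$ and $\kappa$ be as in Proposition~\ref{prop:key}, and fix a finite set $S$. Our next task is to describe the morphisms of $\scU[L](S)$. Notice that if $r(v)$ is defined and $v\leq v'$, then $r(v')$ is defined and $r(v)\leq r(v')$.

Consider the triples $(T,u,v)$ in which $T$ is a finite set, $u$ is an object of $\scU(S\sqcup T)$, and $v\in(L-K)^T$. A morphism $(\alpha,f)\colon(T,u,v)\to(T',u',v')$ consists of
\begin{itemize}
\item an injection $\alpha\colon T\to T'$ such that $v_t\leq v'_{\alpha t}$ for $t\in T$ and such that $r(v'_j)$ is defined for $j\notin\alpha T$, and
\item a morphism $f\colon u\to\alpha^*u'$ in $\scU(S\sqcup T)$, where $\alpha^*u'$ is obtained by inserting $\kappa r(v'_j)$ in each input $j\notin\alpha T$ of $u'$.
\end{itemize}
The composite with $(\beta,g)\colon(T',u',v')\to(T'',u'',v'')$ is given by $\beta\alpha$ and
\begin{equation}\label{eq:composition}
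u\xrightarrow{f}\alpha^*u'\xrightarrow{\alpha^*g}\alpha^*\beta^*u''\xrightarrow{\delta}(\beta\alpha)^*u'',
\end{equation}
where $\delta$ is induced by the inequalities $r(v'_j)\leq r(v''_{\beta j})$ for $j\in T'-\alpha T$. Composition is associative because insertion is a functor of all its variables and every diagram in $K$ commutes.

Transporting a triple along a bijection $\sigma\colon T\to T'$ gives an isomorphism $(\sigma,\id)$, which we call a \emph{relabelling}. Since $\scU$ is $\Sigma$-free, there is at most one relabelling between two triples. We may thus identify triples along relabellings without changing the morphism sets. Let $\cB$ be the resulting small category.

\begin{lemma}\label{lem:normal-form}
There is a $G\times\Sigma_S$-equivariant isomorphism $\scU[L](S)\cong\cB$.
\end{lemma}
\begin{proof}
We define functors $q_T\colon\scU(S\sqcup T)\times L^T\to\cB$ and verify the universal property. Given $(u,v)$, let $T_v$ be the set of $t$ with $v_t\notin K$. Let $u_v$ be obtained from $u$ by inserting $\kappa(v_t)$ for all $t\notin T_v$, and put $q_T(u;v)=(T_v,u_v,v|T_v)$.

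For a morphism $(f;v\leq v')$ we have an inclusion $\alpha\colon T_v\subseteq T_{v'}$, since $K$ is downward closed. For $t\notin T_v$ we have $v_t\leq r(v'_t)$. These inequalities and $f$ determine a morphism $u_v\to\alpha^*u'_{v'}$. This defines $q_T$ on morphisms, and it respects composition by \eqref{eq:composition}. The functors $q_T$ are equivariant, are compatible with bijections, and satisfy \eqref{eq:absorb}.

Let $q'_T$ be another family of functors, with values in some category, that is compatible with bijections and satisfies \eqref{eq:absorb}. Every morphism $(\alpha,f)\colon(T,u,v)\to(T',u',v')$ factors as
\[
(\alpha,f)=q_{T'}(u';w\leq v')\circ q_T(f;v),
\]
where $w_{\alpha t}=v_t$ and $w_j=r(v'_j)$ for $j\notin\alpha T$. So a functor $\theta$ on $\cB$ with $\theta q_T=q'_T$ must be given by the same formula with $q'$ in place of $q$. We take this as the definition of $\theta$.

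To see that $\theta$ is a functor, let $(\beta,g)$ be a second morphism. Write $w'$ and $w''$ for the tuples associated with $\beta$ and $\beta\alpha$. Let $z\in L^{T''}$ agree with $w$ on $\beta T'$ and with $r(v'')$ elsewhere. Then $z\leq w'$ and $z\leq w''$. Functoriality of $q'$ and \eqref{eq:absorb} give
\begin{align*}
\theta(\beta,g)\,\theta(\alpha,f)
&=q'_{T''}(u'';w'\leq v'')\,q'_{T'}(g;v')\,q'_{T'}(u';w\leq v')\,q'_T(f;v)\\
&=q'_{T''}(u'';w'\leq v'')\,q'_{T'}(\beta^*u'';w\leq v')\,q'_{T'}(g;w)\,q'_T(f;v)\\
&=q'_{T''}(u'';z\leq v'')\,q'_T(\alpha^*g\circ f;v)\\
&=q'_{T''}(u'';w''\leq v'')\,q'_T(\delta\circ\alpha^*g\circ f;v),
\end{align*}
as required.

Finally, write a morphism $(f;v\leq v')$ of $\scU(S\sqcup T)\times L^T$ as $(u';w\leq v')\circ(f;v\leq w)$, where $w$ agrees with $v$ on $T_v$ and with $r(v')$ elsewhere. By \eqref{eq:absorb}, the functor $q'_T$ takes these two factors to the two factors defining $\theta q_T(f;v\leq v')$. Hence $\theta q_T=q'_T$.
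\end{proof}

Let $\cB_k\subseteq\cB$ be the full subcategory of triples for which $T$ has at most $k$ elements. This is a sieve, and $\cB_0=\scU(S)$. For a fixed $k\geq1$, put
\[
\cC=\scU(S\sqcup\mathbf k)\times_{\Sigma_k}\partial L^k,\qquad
\cD=\scU(S\sqcup\mathbf k)\times_{\Sigma_k}L^k,
\]
and write $\Gamma=G\times\Sigma_S$. Then $\cC$ is a sieve in $\cD$, and $q_{\mathbf k}$ induces a $\Gamma$-functor $q\colon\cD\to\cB_k$ that takes $\cC$ into $\cB_{k-1}$. It restricts to an isomorphism of complements, both being $\scU(S\sqcup\mathbf k)\times_{\Sigma_k}(L-K)^k$.

\begin{lemma}\label{lem:overcategories}
For each object $e$ in this common complement, the functor $(\cC\downarrow e)\to(\cB_{k-1}\downarrow e)$ is a $\Gamma_e$-equivalence.
\end{lemma}
\begin{proof}
Represent $e$ by $(\mathbf k,u,v)$. Let $\Pi$ be the set of non-empty subsets $M\subseteq\mathbf k$ such that $r(v_t)$ is defined for all $t\in M$, ordered by reverse inclusion. For $M\in\Pi$, let $v^M$ be obtained from $v$ by replacing $v_t$ with $r(v_t)$ for $t\in M$. Each element of $\Gamma_e$ moves $(u,v)$ by a unique permutation of $\mathbf k$, and in this way $\Gamma_e$ acts on $\Pi$.

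Since $\Sigma_k$ acts freely, $(\cC\downarrow e)$ is the category of morphisms $(u_0,v_0)\to(u,v)$ with $v_0\in\partial L^k$. Let $\pi$ send such a morphism to the set of $t$ for which the $t$th entry of $v_0$ lies in $K$. The morphism factors through $(u,v^M)\to(u,v)$ if and only if this set contains $M$, and the factorization is then unique. Thus $\pi\colon(\cC\downarrow e)\to\Pi$ has the right adjoint $M\mapsto(u,v^M)$.

Similarly, let $\pi'$ send an object $(\alpha,f)\colon(T_0,u_0,v_0)\to(\mathbf k,u,v)$ of $(\cB_{k-1}\downarrow e)$ to $\mathbf k-\alpha T_0$. The morphism $q(u;v^M)\to e$ is the pair $(\iota,\id)$, where $\iota$ is the inclusion of $\mathbf k-M$. The entries of $v$ are unchanged along $\iota$, so $\delta$ in \eqref{eq:composition} is the identity and $(\iota,\id)\circ(\alpha_0,f_0)=(\iota\alpha_0,f_0)$. It follows that $(\alpha,f)$ factors through $(\iota,\id)$ if and only if $\mathbf k-\alpha T_0$ contains $M$, and again the factorization is unique. Thus $\pi'$ has the right adjoint $M\mapsto q(u;v^M)$.

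Both adjunctions are $\Gamma_e$-equivariant, so $\pi$ and $\pi'$ are $\Gamma_e$-equivalences. The lemma follows because $\pi'q=\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $F_k$ be the filtration \eqref{eq:filtration} of $(N\scU)[NL](S)$. The canonical map takes $F_k$ into $N\cB_k$ and is the identity on $F_0$. A chain in $\partial L^k$ whose last term has its $t$th entry in $K$ has all its $t$th entries in $K$. Hence $N(\partial L^k)=\partial(NL)^k$. As $\Sigma_k$ acts freely, the top row of \eqref{eq:filtration} is therefore $N\cC\to N\cD$. So the map on $F_k$ is the composite
\[
F_k=F_{k-1}\cup_{N\cC}N\cD\to N\cB_{k-1}\cup_{N\cC}N\cD\to N\cB_k.
\]
The first arrow is a $\Gamma$-equivalence by induction and the gluing lemma. The second is a $\Gamma$-equivalence by Lemmas~\ref{lem:sieve} and~\ref{lem:overcategories}. Taking the union over $k$ completes the proof.
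\end{proof}

\section{The relation to little discs}\label{sec:discs}
Fix a frame $\Phi$ for $V$ and a finite set $S$, and put $\Gamma=G\times\Sigma_S$. We compare $\scK_\Phi$ with configuration spaces by means of open coverings, as Ayala and Hepworth \cite{AH} do for $\scM_n^\downarrow$. The general principle is the following.

\begin{lemma}\label{lem:cover}
Let a finite group $\Lambda$ act on a space $X$ and on a finite partially ordered set $\cA$. Let $m\colon X\to\cA$ be an equivariant function. Suppose that each $X_a=\{x\colon m(x)\leq a\}$ is open and is equivariantly contractible for the stabilizer of $a$. Then the projections
\[
\textstyle\num{\cA}\leftarrow\hocolim_{a\in\cA}X_a\to X
\]
are $\Lambda$-equivalences.
\end{lemma}
\begin{proof}
For a subgroup $H$, the $H$-fixed points of the middle term are the homotopy colimit of the $X_a^H$ over $\cA^H$. So we may assume that $\Lambda$ is trivial. The left hand map is then a weak equivalence by homotopy invariance. For the right hand map, \cite[Theorem~A.3.1]{Lurie} shows that it is enough for $\{a\colon x\in X_a\}$ to be weakly contractible for each $x\in X$. This set has the least element $m(x)$.
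\end{proof}

For $\omega\in\scK_\Phi(S)$, let $O(\omega)$ be the set of $p\in F(V,S)$ with $\mu_p\leq\omega$. Explicitly, for each pair $(x,y)$ whose label $\omega(x,y)$ has level $i$, at least one of the following must hold:
\begin{itemize}
\item[(a)] $p_x$ and $p_y$ have different components in $V_j$ for some $j<i$;
\item[(b)] $\phi(p_x)<\phi(p_y)$ for all $\phi\in\omega(x,y)$.
\end{itemize}
In particular $O(\omega)$ is open. The contraction in the next lemma is adapted from Berger \cite{Berger}.

\begin{lemma}\label{lem:contract}
The space $O(\omega)$ is $\Gamma_\omega$-equivariantly contractible.
\end{lemma}
\begin{proof}
By averaging, choose a point $z\in C(\omega)$ fixed by $\Gamma_\omega$. Given $p\in O(\omega)$, move its $V_n$-component linearly to that of $z$, then do the same with its $V_{n-1}$-component, and continue down to $V_1$. This homotopy is equivariant, and we must check that it stays in $O(\omega)$.

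Consider a pair of level $i$. The steps with index greater than $i$ affect neither (a) nor (b). Step $i$ does not affect (a). It preserves (b), since this condition is convex and holds for $z$. After step $i$, condition (b) holds, and the remaining steps do not affect it.
\end{proof}

Recall that an inclusion of partially ordered sets $\cA\subseteq\cB$ is \emph{homotopy initial} if $\{a\in\cA\colon a\leq b\}$ has contractible realization for each $b\in\cB$.

\begin{proposition}\label{prop:initial}
Let $\cA$ be a $\Gamma$-invariant full subcategory of $\scK_\Phi(S)$ that contains $\scF_\Phi(S)$. Then $\cA^\Lambda\to\scK_\Phi(S)^\Lambda$ is homotopy initial for every subgroup $\Lambda\subseteq\Gamma$. In particular, $\cA\to\scK_\Phi(S)$ is a $\Gamma$-equivalence.
\end{proposition}
\begin{proof}
Let $\omega$ be fixed by $\Lambda$. Apply Lemma~\ref{lem:cover} to the function $p\mapsto\mu_p$ from $O(\omega)$ to $\{a\in\cA\colon a\leq\omega\}$. The relevant open sets are the $O(a)$, so the hypothesis holds by Lemma~\ref{lem:contract}. We conclude that the realization of $\{a\in\cA^\Lambda\colon a\leq\omega\}$ is weakly equivalent to $O(\omega)^\Lambda$, which is contractible. The last statement follows from Quillen's Theorem~A.
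\end{proof}

\begin{remark}
In the situation of Example~\ref{ex:flag}, with $\Lambda$ trivial, this says that $\scM_n^\downarrow(S)\to\scK_n^e(S)$ is homotopy initial. That is the main result of \cite{Schlichtkrull}, where it is proved by a sequence of elementary collapses.
\end{remark}

An element $d$ of $\scD_V(S)$ is a family of closed round discs $d_x$ in the unit disc of $V$, with disjoint interiors. The operad structure is defined by translation and dilation. We say that a form $\phi$ \emph{separates} $d_x$ from $d_y$ if $\max\phi(d_x)<\min\phi(d_y)$. Let $\scD_\Phi(S)$ be the open subspace on which each pair of discs is separated by a form from some $\Phi_i$. Separation is invariant under translation and dilation, and it passes to smaller discs. Hence $\scD_\Phi$ is a $G$-suboperad of $\scD_V$.

For $d\in\scD_\Phi(S)$, let $\nu_d(x,y)$ be the set of forms in $\Phi_i$ that separate $d_x$ from $d_y$, where $i$ is least such that this set is non-empty. The centres of the discs form a point of $C(\nu_d)$, so $\nu_d$ belongs to $\scK_\Phi(S)$. Put
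\[
D(\omega)=\{d\in\scD_\Phi(S)\colon\nu_d\leq\omega\}.
\]
Thus $d$ lies in $D(\omega)$ if, for each pair, either a form of smaller level than $\omega(x,y)$ separates $d_x$ from $d_y$, or all the forms in $\omega(x,y)$ do. This shows that $D(\omega)$ is open, and that operad composition restricts to maps
\begin{equation}\label{eq:disc-composition}
\textstyle D(\omega)\times\prod_tD(\omega_t)\to D(\gamma(\omega,(\omega_t))).
\end{equation}

\begin{lemma}\label{lem:centres}
Passing to centres gives $\Gamma$-homotopy equivalences $\scD_\Phi(S)\to F(V,S)$ and $\scD_V(S)\to F(V,S)$, and a $\Gamma_\omega$-homotopy equivalence $D(\omega)\to O(\omega)$.
\end{lemma}
\begin{proof}
Write $Z\to O$ for any of the three maps. Let $O'\subseteq O$ consist of the configurations in the open unit disc. Since $O$ is stable under positive scalars, rescaling shows that $O'\subseteq O$ is an equivariant homotopy equivalence.

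The space $Z$ maps to $O'$ and is closed under decreasing radii. Each point of $O'$ has a neighbourhood on which some fixed common radius gives elements of $Z$. Combining these radii by a partition of unity and taking the minimum over the group, we find an invariant continuous function $\rho>0$ on $O'$ such that the discs of radius $\rho$ define a section $O'\to Z$. To deform $Z$ onto this section, first move each radius $\lambda$ linearly to $\min(\lambda,\rho)$ and then linearly to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EV}]
Following the method of \cite{BFV}, put $\scH(S)=\hocolim_{\scK_\Phi(S)}D$. This is the realization of the topological category whose objects are the pairs $(\omega,d)$ with $d\in D(\omega)$, with a morphism $(\omega,d)\to(\omega',d)$ when $\omega\leq\omega'$. By \eqref{eq:disc-composition} these categories form a $G$-operad, and hence so do the spaces $\scH(S)$. We obtain maps of $G$-operads
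\[
\num{\scP}\to\num{\scK_\Phi}\leftarrow\scH\to\scD_\Phi\to\scD_V.
\]
The first is an equivalence by Proposition~\ref{prop:initial}, and the last by Lemma~\ref{lem:centres}. By Lemmas~\ref{lem:contract} and~\ref{lem:centres}, each $D(\omega)$ is $\Gamma_\omega$-equivariantly contractible. Lemma~\ref{lem:cover}, applied to $d\mapsto\nu_d$, then shows that the two middle maps are equivalences.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:loop}]
By Lemma~\ref{lem:K-operad} the operad $\scP$ is reduced and $\Sigma$-free. So Theorem~\ref{thm:model} gives a Quillen equivalence between $\Alg(\scP)$ and $\Alg(N\scP)$. The map $N\scP\to\Sing\num{\scP}$ and the chain in the preceding proof connect $N\scP$ to $\Sing\scD_V$ through equivalences of simplicial $G$-operads. These induce Quillen equivalences by Lemma~\ref{lem:simplicial}. Every right adjoint in the resulting chain preserves the underlying $G$-homotopy type. The last statement follows because $\Sing\Omega^VY$ is an $E_V$-space.
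\end{proof}

\end{document}
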